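# A short proof of the Bruneau–Miranda threshold asymptotics for the spectral shift function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the asymptotics, at the Landau levels, of the spectral shift function for the Dirichlet magnetic Hamiltonian on a half-plane with a power-like decaying potential. It uses no pseudodifferential calculus, no principal-value integrals and no sharp band asymptotics, and it needs only first derivatives of the potential. It also identifies a hypothesis left implicit in the original statement, and gives the correct formula when that hypothesis fails.

## 1. Introduction

Let $\Omega=(0,\infty)\times\mathbb R$, $z=(x,y)$ and $\langle z\rangle=(1+|z|^2)^{1/2}$. For $b>0$, let $H_0$ be the Dirichlet realization of $-\partial_x^2+(-i\partial_y-bx)^2$ in $L^2(\Omega)$. The Landau levels are $\Lambda_l=b(2l-1)$, $l\ge1$. Fix $j\ge1$ and $m>2$, and let $V$ be measurable with
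$$0\le V(z)\le C\langle z\rangle^{-m}.\tag{D}$$
Let $\xi_\pm(E)=\xi(E;H_0\pm V,H_0)$ be the spectral shift function, normalized to vanish near $-\infty$. It is defined almost everywhere, so statements about it ignore null sets of energies. Put
$$N(\lambda,V)=\frac1{2\pi}\,\big|\{z\in\Omega:V(z)>\lambda\}\big|.$$

### The known result

The main theorem of Bruneau and Miranda [BM, Theorem 2.3] is the formula
$$\pm\xi_\pm(\Lambda_j\pm\lambda)=b\,N(\lambda,V)(1+o(1)),\qquad\lambda\downarrow0,\tag{1}$$
with its consequence $\pm\xi_\pm(\Lambda_j\pm\lambda)\asymp\lambda^{-2/m}$. It is stated for $V\ge0$ that extend smoothly to $\mathbb R^2$ with
$$|\partial_y^\alpha\partial_x^\beta V|\le C_{\alpha\beta}\langle z\rangle^{-m-\alpha}\quad\text{for all }\alpha,\beta,\tag{S}$$
and that satisfy
$$\liminf_{\lambda\downarrow0}\lambda^{2/m}N(\lambda,V)>0,\qquad
\lim_{\epsilon\downarrow0}\limsup_{\lambda\downarrow0}\lambda^{2/m}\big[N((1-\epsilon)\lambda,V)-N((1+\epsilon)\lambda,V)\big]=0.\tag{N}$$

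This is the half-plane analogue of Raikov's theorem for the Landau Hamiltonian [R]. The discrete spectrum on the half-plane was studied earlier in [BMR], and Iwatsuka Hamiltonians were treated later in [MP].

The proof in [BM] is the only proof of (1) known to me. Starting from Pushnitski's formula, it uses:

- a trace-class limiting absorption principle and estimates of operator-valued principal values;
- sharp asymptotics of the band functions, their first two derivatives and the eigenprojections;
- the Weyl calculus and the Dauge–Robert Weyl law [DR].

One point in the statement needs care. Condition (S), as printed in the arXiv version, asks for no extra decay of $x$-derivatives. Such decay is used implicitly in [BM, Proposition 4.4], and Section 6 shows that (1) can fail without it. We therefore prove a formula valid on the whole class (S). It gives (1) on the usual symbol class, with $\langle z\rangle^{-m-\alpha-\beta}$ in (S), and determines exactly when (1) holds on the larger class.

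### The theorem

Let $\varphi_1,\varphi_2,\dots$ be the real normalized Hermite functions, so that $-\varphi_l''+s^2\varphi_l=(2l-1)\varphi_l$. Extend $V$ by zero outside $\Omega$ and set
$$V_j(x,y)=\int_{\mathbb R}V(x+b^{-1/2}s,y)\,\varphi_j(s)^2\,ds.$$
Write $F(\lambda)\approx G(\lambda)$ if, for every fixed $r>1$,
$$F(r\lambda)\le G(\lambda)+o(\lambda^{-2/m})\quad\text{and}\quad G(r\lambda)\le F(\lambda)+o(\lambda^{-2/m}),\qquad\lambda\downarrow0.$$
This relation is symmetric and transitive.

**Theorem.** *Assume* (D), *and that $V$ is $C^1$ in $y$ with*
$$|\partial_yV|\le C\langle z\rangle^{-m-1}.\tag{Y}$$
*(For $V\ge 0$, both assumptions follow from* (S).*) Then*
$$\pm\xi_\pm(\Lambda_j\pm\lambda)\approx b\,N(\lambda,V_j).\tag{2}$$
*If* (N) *also holds, we have the following.*

**(a)** *Formula* (1) *holds if $|\partial_xV|\le C\langle z\rangle^{-m-1}$. More generally, it holds if*
$$\lim_{x\to\infty}\ \sup_y\ \langle z\rangle^m|V(x+s,y)-V(x,y)|=0\quad\text{for each }s\in\mathbb R.\tag{X}$$

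**(b)** *With or without* (X), *we have $\pm\xi_\pm(\Lambda_j\pm\lambda)\asymp\lambda^{-2/m}$, and* (1) *holds if and only if $N(\lambda,V_j)/N(\lambda,V)\to1$.*

Condition (X) also covers the model case of [BM], in which $\langle z\rangle^mV(z)-\omega(z/|z|)\to0$ for a continuous $\omega$.

### What is new

The three items listed above are replaced by three elementary arguments.

1. Sharp band asymptotics are replaced by one differential inequality, proved by a Hermite expansion (Lemma 1).
2. All pseudodifferential analysis is replaced by computing $\operatorname{Tr}\min(B,t)$ on wave packets (Lemma 2).
3. Principal values are avoided by restricting to a subspace of small codimension. There the resolvent integral converges absolutely and is controlled by one scalar inequality (Proposition 3).

Also new are the weaker hypotheses, formula (2), the example in Section 6, and a power-saving improvement of [BM, Corollary 2.4(2)], contained in Proposition 3.

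Several ideas are borrowed. The use of Pushnitski's formula at Landau levels follows [FR, BM]. Treating the crossing point, the edge and the bulk separately follows [BM]. Computing traces with coherent states goes back to Berezin [Be] and Lieb [L]. Dividing by a symbol on functions that vanish on its zero set is familiar from Agmon [A].

### Conventions and standard inputs

Dilation by $\sqrt b$ replaces $(b,V,\lambda)$ by $(1,\,b^{-1}V(\cdot/\sqrt b),\,\lambda/b)$ and produces the factor $b$ in (1) and (2). **We take $b=1$ in Sections 2–5.** Positive constants $c,C$ depend only on $V,m,j$ and on any displayed subscripts. We often use Peetre's inequality $\langle z\rangle^{-s}\le C_s\langle w\rangle^{-s}\langle z-w\rangle^s$, $s\geq0$. In particular, it gives $V_j\le C\langle z\rangle^{-m}$. For a compact self-adjoint $X$ and $t>0$, let $n(t;X)$ be the number of eigenvalues greater than $t$.

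We use two standard inputs, and no result of [BM].

**Fibre decomposition** [DP, HPS]. Let $h(k)=-\partial_x^2+(x-k)^2$ on $(0,\infty)$, with the Dirichlet condition. Its eigenvalues $E_1(k)<E_2(k)<\cdots$ are simple. They and the real normalized eigenfunctions $\psi_l(\cdot,k)$ are analytic in $k$, and
$$E_l'(k)=-\big(\partial_x\psi_l(0,k)\big)^2<0,\qquad\lim_{k\to\infty}E_l(k)=\Lambda_l.\tag{3}$$
The maps
$$(U_lf)(x,y)=(2\pi)^{-1/2}\int e^{iky}\psi_l(x,k)f(k)\,dk$$
are isometries $L^2(\mathbb R)\to L^2(\Omega)$. Their ranges are orthogonal and span $L^2(\Omega)$, and $H_0U_l=U_lE_l$.

**Pushnitski's formula** [P, Theorem 1.2]. Put $W=V^{1/2}$. Since $V$ is bounded and integrable, the diamagnetic inequality shows that $WH_0^{-1}$ is Hilbert–Schmidt. Hence $WH_0^{-1/2}$ is compact, and the resolvents of $H_0\pm V$ and $H_0$ differ by trace-class operators. Under these conditions, for almost every $E$, the norm limit $T=\lim_{\epsilon\downarrow0}W(H_0-E-i\epsilon)^{-1}W$ exists and
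$$\pm\xi_\pm(E)=\frac1\pi\int_{\mathbb R}n\big(1;\mp(\operatorname{Re}T+s\operatorname{Im}T)\big)\frac{ds}{1+s^2}.\tag{4}$$
Our estimates apply to the right side of (4) wherever $T$ exists.

## 2. The fibres

Put $\kappa=-\sqrt{\Lambda_j+1}$. Then $E_l(k)\ge k^2\ge\Lambda_j+1$ for all $l$ and all $k\le\kappa$. Write $\varepsilon_l=E_l-\Lambda_l>0$, and extend $\psi_l$ by zero to $x<0$.

**Lemma 1.** *For $l\le j$ and $k\ge\kappa-1$, with norms in $L^2(dx)$:*

(i) $\|(x-k)^n\psi_l\|+\|\partial_k^n\psi_l\|\le C_n$ *for every integer $n\ge0$;*

(ii) $-\varepsilon_l'(k)\ge c\,\varepsilon_l(k)$;

(iii) $\min_\pm\|\psi_l(\cdot,k)\pm\varphi_l(\cdot-k)\|\to0$ *as $k\to\infty$.*

*Proof.* (i) The function $E_l$ is bounded on $[\kappa-1,\infty)$. Put $M_n=\|(x-k)^n\psi_l\|$, which is finite because $\psi_l$ has Gaussian decay. Multiplying the eigenvalue equation by $(x-k)^{2n}\psi_l$ and integrating by parts gives
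$$\|\partial_x((x-k)^n\psi_l)\|^2+M_{n+1}^2=E_lM_n^2+n^2M_{n-1}^2,$$
with the last term absent for $n=0$. Induction bounds every $M_n$.

By continuity and (3), the distance from $E_l(k)$ to the other eigenvalues is at least some $2r_0>0$, uniformly in $k\ge\kappa-1$. Since $(x-k)^2\le h(k)$, both $(h(k)-\omega)^{-1}$ and $(x-k)(h(k)-\omega)^{-1}$ are uniformly bounded on the circle $|\omega-E_l(k)|=r_0$.

Now $h(k+s)=h(k)-2s(x-k)+s^2$. A Neumann series therefore shows that the Riesz projection $\pi_l(k+s)$ is holomorphic and uniformly bounded in a complex disc $|s|<s_0$ independent of $k$. Cauchy's estimates bound all derivatives of $\pi_l$. As $\psi_l$ is real and normalized, $\partial_k\psi_l=\pi_l'\psi_l$, and induction bounds $\partial_k^n\psi_l$.

(ii) By (3) and compactness, it suffices to treat those $k$ with $\varepsilon_l(k)\le1$. The function $\Psi=\psi_l(k+\cdot\,,k)$ lies in the domain of the oscillator form $\mathfrak q[v]=\|v'\|^2+\|sv\|^2$ on $\mathbb R$, and $\mathfrak q[\Psi]=E_l$. Its Hermite coefficients $c_n$ satisfy
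$$\sum_n c_n^2=1,\qquad\sum_n\Lambda_nc_n^2=E_l,\qquad(E_l-\Lambda_n)c_n=\partial_x\psi_l(0,k)\,\varphi_n(-k),$$
the last identity being Green's formula. With (3), this gives
$$\varepsilon_l=\sum_{n\ne l}(\Lambda_n-\Lambda_l)c_n^2
=|\varepsilon_l'|\sum_{n\ne l}\frac{\Lambda_n-\Lambda_l}{(\Lambda_n-E_l)^2}\,\varphi_n(-k)^2
\le C|\varepsilon_l'|\sum_n\frac{\varphi_n(-k)^2}{\Lambda_n}.$$
The last sum is the squared norm of the functional $v\mapsto v(-k)$ with respect to $\mathfrak q$. It is at most $1$, because $|v(-k)|^2\le\|v\|\|v'\|\le\mathfrak q[v]$.

(iii) The functions $\Psi$ are bounded in the form domain, hence precompact in $L^2(\mathbb R)$. Every limit point as $k\to\infty$ is a real normalized solution of $-v''+s^2v=\Lambda_lv$, and so equals $\pm\varphi_l$. ∎

## 3. Counting eigenvalues with wave packets

Fix a smooth $\zeta:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,-1]$ and $1$ on $[0,\infty)$. Put
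$$\zeta_\infty(k)=\zeta(k-\kappa),\qquad\zeta_K(k)=\zeta_\infty(k)\,\zeta(K-k)\quad(1\le K<\infty).$$
For $l\le j$ and $1\le K\le\infty$, define
$$A_{l,K}=WU_l\zeta_K,\qquad B_{l,K}=A_{l,K}^*A_{l,K}=\zeta_KU_l^*VU_l\zeta_K.$$
These operators are compact, because $A_{l,K}=(WH_0^{-1})U_l(E_l\zeta_K)$.

**Lemma 2.** *Assume* (D).

(i) *For $1\le K<\infty$ and $t>0$, we have $n(t;B_{l,K})\le CKt^{-1/m}$.*

(ii) *If* (Y) *holds, then $n(\lambda;B_{j,\infty})\approx N(\lambda,V_j)$.*

*Proof.* Write $B=B_{l,K}$. For $0<\delta\le1$, fix $\chi\in C_c^\infty(-\delta,\delta)$ with $\|\chi\|=1$. For $w=(q,p)\in\mathbb R^2$, put $g_w(k)=\chi(k-q)e^{-ikp}$.

Plancherel's theorem gives $\int|\langle f,g_w\rangle|^2dw=2\pi\|f\|^2$. Applying this to the eigenvectors of $B$, we get
$$\int_0^tn(s;B)\,ds=\operatorname{Tr}\min(B,t)=\frac1{2\pi}\int_{\mathbb R^2}\langle\min(B,t)g_w,g_w\rangle\,dw.\tag{5}$$
On $[0,\infty)$, the function $\min(\cdot,t)$ is $1$-Lipschitz with values in $[0,t]$. So for any number $v\ge0$, the spectral theorem gives
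$$\big|\langle\min(B,t)g_w,g_w\rangle-\min(v,t)\big|\le\min\big(t,\|(B-v)g_w\|\big).\tag{6}$$

The packet $e_w=U_l\zeta_Kg_w$ is concentrated near $z=w$:
$$\|\langle z-w\rangle^ne_w\|\le C_{n,\delta},\quad\text{uniformly in }w\text{ and }K.\tag{7}$$
Indeed, put $\Phi(x,k)=\zeta_K(k)\chi(k-q)\psi_l(x,k)$. By Plancherel, $\|(x-q)^ne_w\|=\|(x-q)^n\Phi\|$ and $\|(y-p)^ne_w\|=\|\partial_k^n\Phi\|$. Lemma 1(i) bounds both.

(i) Take $\delta=1$. By (D), (7) and Peetre's inequality, $\|Bg_w\|\le\|Ve_w\|\le C\langle w\rangle^{-m}$. Also, $Bg_w=0$ unless $\kappa-2\le q\le K+2$. Thus (5) and (6), with $v=0$, give
$$t\,n(t;B)\le CK\int_{\mathbb R}\min(t,|p|^{-m})\,dp\le CKt^{1-1/m}.$$

(ii) Now $B=B_{j,\infty}$. We compare (5) with
$$\int_0^tN(s,V_j)\,ds=\frac1{2\pi}\int_\Omega\min(V_j(w),t)\,dw.\tag{8}$$
By Lemma 1(iii), there is $Q=Q(\delta)\ge1$ such that, for $q>Q$ and $|k-q|\le\delta$,
$$\|\psi_j(\cdot,k)-\phi\|\le C\delta,$$
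where $\phi=\pm\varphi_j(\cdot-q)$ with a suitable sign. As in (i), the region $q\le Q$ contributes at most $C_\delta t^{1-1/m}$ to (5) and to (8).

Let $q>Q$, so that $\zeta_\infty g_w=g_w$. Freeze the potential at $y=p$ by setting $V^p(x,y)=V(x,p)$. Then $U_j^*V^pU_j$ is multiplication by $v_p(k)=\int V(x,p)\psi_j(x,k)^2dx$. Therefore
$$(B-V_j(w))g_w=\zeta_\infty U_j^*(V-V^p)e_w+(v_p-V_j(w))g_w.$$
By (Y) and Peetre's inequality,
$$|V-V^p|\le C\langle w\rangle^{-m-1}\langle z-w\rangle^{m+2}.$$
On the support of $g_w$, Peetre's inequality and Lemma 1(i) give
$$|v_p(k)-V_j(w)|\le\|V(\cdot,p)(\psi_j+\phi)\|\,\|\psi_j-\phi\|\le C\delta\langle w\rangle^{-m}.$$
Together with (7), these bounds show that $g_w$ is an approximate eigenvector:
$$\|(B-V_j(w))g_w\|\le C\delta\langle w\rangle^{-m}+C_\delta\langle w\rangle^{-m-1}.$$

Apply (6) with $v=V_j(w)$. Since $\int_{\mathbb R^2}\min(t,\beta|w|^{-\nu})\,dw=C_\nu\beta^{2/\nu}t^{1-2/\nu}$ for $\nu>2$, we obtain, for $t\le1$,
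$$\Big|\int_0^t\big(n(s;B)-N(s,V_j)\big)ds\Big|\le C\delta^{2/m}t^{1-2/m}+C_\delta t^{1-2/(m+1)}.$$
As $\delta$ is arbitrary, the left side is $o(t^{1-2/m})$. So for fixed $r>1$, the averages of $n(\cdot\,;B)$ and $N(\cdot\,,V_j)$ over $[\lambda,r\lambda]$ differ by $o(\lambda^{-2/m})$. Both functions are nonincreasing, and (ii) follows. ∎

## 4. From the spectral shift function to $B_{j,\infty}$

Put $a=\min(2,m/2)$ and $\gamma=(1+1/a)/m$. Since $a>1$, we have $\gamma<2/m$.

**Proposition 3.** *Assume only* (D). *For $0<\eta<1$ and $0<\lambda\le\frac12$,*
$$n((1+\eta)\lambda;B_{j,\infty})-d\ \le\ \pm\xi_\pm(\Lambda_j\pm\lambda)\ \le\ n((1-\eta)\lambda;B_{j,\infty})+d,$$
*where $d=C_\eta\lambda^{-\gamma}|\ln\lambda|$. Moreover, $|\xi_\pm(\Lambda_j\mp\lambda)|\le d$.*

*Proof.* Let $E=\Lambda_j+\tau$ with $|\tau|=\lambda$.

**Step 1: a scalar inequality.** By Lemma 1(ii), the functions $\varepsilon_l$, $l\le j$, decay exponentially. Choose $K=C|\ln\lambda|\ge1$ so that they are all at most $\lambda^2$ on $[K,\infty)$.

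If $\Lambda_l<E$, the band $E_l$ crosses $E$ at a single point $k_l\in(\kappa,K)$, and we put $\rho_l(k)=\min(1,|k-k_l|)$. The only other case with $l\le j$ is $l=j$, $\tau<0$, and there we put $\rho_j=1$. In both cases,
$$|E_l(k)-E|\ge c\lambda\rho_l(k),\qquad k\ge\kappa-1.\tag{9}$$
This is obvious if there is no crossing. Otherwise, integrating Lemma 1(ii) gives $|\varepsilon_l(k)-\varepsilon_l(k_l)|\ge\varepsilon_l(k_l)(1-e^{-c|k-k_l|})$, and $\varepsilon_l(k_l)=E-\Lambda_l\ge\lambda$.

We claim that for all $l\ge1$ and all $k$ with $E_l(k)\ne E$,
$$\left|\frac1{E_l(k)-E}+\mathbf 1_{l=j}\frac{\zeta_\infty(k)^2}{\tau}\right|
\le\frac C{E_l(k)}+\mathbf 1_{l\le j}\frac{C\,\zeta_K(k)^2}{\lambda\rho_l(k)}.\tag{10}$$
If $l=j$ and $k>K$, the left side equals $\varepsilon_j/(\lambda|\varepsilon_j-\tau|)\le2$, while $E_j(k)$ is bounded. So (10) holds there.

Elsewhere, the term containing $\zeta_\infty$ is bounded by the last term of (10), because $\zeta_\infty=\zeta_K$ on $(-\infty,K]$. It remains to bound $|E_l-E|^{-1}$.

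- If $l\le j$ and $\kappa\le k\le K$, then $\zeta_K=1$ and (9) applies.
- Otherwise $l>j$, or $k<\kappa$, or both $l<j$ and $k>K$. In each case $|E_l-E|\ge\frac12$, so $|E_l-E|^{-1}\le C/E_l$.

This proves (10).

**Step 2: one linear condition removes each singularity.** For $u\in L^2(\Omega)$, put $f_l=U_l^*Wu$. Explicitly,
$$f_l(k)=(2\pi)^{-1/2}\int_\Omega e^{-iky}\psi_l(x,k)W(z)u(z)\,dz.$$
Let $l\le j$ and $k,k'\ge\kappa-1$. The Cauchy–Schwarz inequality, (D) and Lemma 1(i) give
$$|f_l(k)-f_l(k')|^2\le C\|u\|^2\int_{\mathbb R}\langle y\rangle^{-m}\min\big(1,\langle y\rangle|k-k'|\big)^2dy\le C|k-k'|^a\|u\|^2,$$
because $a\le2$ and $m-a>1$.

Suppose $f_l(k_l)=0$ and $0<\sigma\le1$. Splitting the following integral at $|k-k_l|=\sigma$ and using $\zeta_Kf_l=A_{l,K}^*u$, we get
$$\int\frac{\zeta_K^2|f_l|^2}{\rho_l}\,dk\le C\sigma^a\|u\|^2+\sigma^{-1}\|A_{l,K}^*u\|^2.\tag{11}$$
If there is no crossing, (11) holds for every $u$.

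**Step 3: the subspace.** Let $0<\theta<1$ and $\sigma=(\theta\lambda)^{1/a}$. Let $L$ be the space of those $u$ such that:

- $f_l(k_l)=0$ at each crossing;
- $u$ is orthogonal to the eigenvectors of $WH_0^{-1}W$ with eigenvalue greater than $\theta$;
- for each $l\le j$, $u$ is orthogonal to the eigenvectors of $A_{l,K}A_{l,K}^*$ with eigenvalue greater than $\sigma^{a+1}$.

The operators $A_{l,K}A_{l,K}^*$ and $B_{l,K}$ have the same nonzero eigenvalues. Hence Lemma 2(i) gives
$$\operatorname{codim}L\le j+C_\theta+CK\sigma^{-(a+1)/m}\le C_\theta\lambda^{-\gamma}|\ln\lambda|.$$

For $u\in L$, multiply (10) by $|f_l|^2$, integrate, and sum over $l$. We have $\sum_l\int|f_l|^2/E_l=\langle WH_0^{-1}Wu,u\rangle\le\theta\|u\|^2$, and the right side of (11) is at most $C\sigma^a\|u\|^2=C\theta\lambda\|u\|^2$. Thus
$$\sum_l\int\left|\frac1{E_l-E}+\mathbf 1_{l=j}\frac{\zeta_\infty^2}{\tau}\right||f_l|^2\,dk\le C\theta\|u\|^2.\tag{12}$$
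Fix $\theta$ so that $C\theta\le\eta$.

**Step 4: conclusion.** Let $u\in L$. By (12), $\sum_l\int|f_l|^2/|E_l-E|$ is finite. Dominated convergence then gives
$$\langle Tu,u\rangle=\sum_l\int\frac{|f_l|^2}{E_l-E}\,dk.$$
This number is real, so $\langle(\operatorname{Im}T)u,u\rangle=0$. Put $M=A_{j,\infty}A_{j,\infty}^*$, so that $\langle Mu,u\rangle=\|\zeta_\infty f_j\|^2$. Then (12) yields
$$\big|\langle(\operatorname{Re}T+s\operatorname{Im}T+\tau^{-1}M)u,u\rangle\big|\le\eta\|u\|^2\qquad(u\in L,\ s\in\mathbb R).$$
By the min–max principle, the counting function in (4) lies, for every $s$, between
$$n(1+\eta;\pm M/\tau)-\operatorname{codim}L\qquad\text{and}\qquad n(1-\eta;\pm M/\tau)+\operatorname{codim}L.$$
So does its average $\pm\xi_\pm(E)$.

If $\tau=\pm\lambda$, then $\pm M/\tau=M/\lambda$, and $M$ has the same nonzero eigenvalues as $B_{j,\infty}$. This gives the first assertion. If $\tau=\mp\lambda$, then $\pm M/\tau\le0$, so both counting functions vanish. This gives the second. ∎

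## 5. Proof of the theorem

Since $\gamma<2/m$, Proposition 3 and Lemma 2(ii) give
$$\pm\xi_\pm(\Lambda_j\pm\lambda)\approx n(\lambda;B_{j,\infty})\approx N(\lambda,V_j).$$
This is (2). The rest follows from two observations about volumes.

First, under (D) and (N),
$$F(\lambda)\approx N(\lambda,V)\iff F(\lambda)=N(\lambda,V)(1+o(1)).\tag{13}$$
Indeed, the left side gives $|F(\lambda)-N(\lambda,V)|\le N(\lambda/r,V)-N(r\lambda,V)+o(\lambda^{-2/m})$. Letting $\lambda\downarrow0$ and then $r\downarrow1$, we obtain the right side from (N). The converse holds because $N(\lambda,V)$ is nonincreasing and $O(\lambda^{-2/m})$.

Second, for measurable functions $0\le F,G\le C\langle z\rangle^{-m}$ on $\Omega$,
$$\lim_{x\to\infty}\sup_y\langle z\rangle^m|F-G|=0\quad\Longrightarrow\quad N(\lambda,F)\approx N(\lambda,G).\tag{14}$$
Indeed, fix $r>1$. For each $\delta>0$, the set $\{|F-G|>(r-1)\lambda\}$ is contained in
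$$\{0<x\le C_\delta,\ |y|\le C_r\lambda^{-1/m}\}\ \cup\ \{|z|^m\le\delta/((r-1)\lambda)\}.$$
Its area is therefore $o(\lambda^{-2/m})$, which proves (14).

**(a)** The bound $|\partial_xV|\le C\langle z\rangle^{-m-1}$ implies (X) by the mean value theorem. The supremum in (X) is at most $C\langle s\rangle^m$, so dominated convergence gives $\sup_y\langle z\rangle^m|V_j-V|\to0$ as $x\to\infty$. Now (2), (14) and (13) give (1).

**(b)** By (2) and (13), each of the two conditions is equivalent to $N(\lambda,V_j)\approx N(\lambda,V)$.

For the order of growth, it suffices by (2) to show $N(\lambda,V_j)\asymp\lambda^{-2/m}$. The upper bound follows from $V_j\le C\langle z\rangle^{-m}$. For the lower bound, concavity gives
$$\min(V_j(x,y),t)\ge\int_{-\infty}^0\min(V(x+s,y),t)\,\varphi_j(s)^2\,ds.$$
Integrate over $\Omega$, and use (8), (N) and the evenness of $\varphi_j^2$. For small $t$ and $0<\beta<1$, we get
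$$ct^{1-2/m}\le\frac12\int_0^tN(s,V)\,ds\le\int_0^tN(s,V_j)\,ds\le C(\beta t)^{1-2/m}+tN(\beta t,V_j).$$
A small fixed $\beta$ gives the lower bound. ∎

## 6. A condition in the $x$-direction is needed for (1)

This section is not used in the proof above. Let $b>0$ be arbitrary, and for $|\mu|\le1$ put
$$F_\mu(z)=(2+\mu\sin x)\langle z\rangle^{-m},\qquad I(\mu)=\frac1{2\pi}\int_0^{2\pi}(2+\mu\sin x)^{2/m}dx.$$
With $R(x)=((2+\mu\sin x)/\lambda)^{1/m}$, we have
$$N(\lambda,F_\mu)=\frac1{2\pi}\int_0^{2\pi}\sum_{n\ge0}2\big(R(x)^2-1-(x+2\pi n)^2\big)_+^{1/2}dx\sim\tfrac14I(\mu)\lambda^{-2/m},$$
because comparison with an integral shows that the sum is $R^2/4+O(R)$.

Thus $V=F_1$ satisfies (S) and (N). Set
$$\mu=\int\cos(b^{-1/2}s)\,\varphi_j(s)^2\,ds\in(-1,1).$$
Dominated convergence gives $\sup_y\langle z\rangle^m|V_j-F_\mu|\to0$ as $x\to\infty$. By (2) and (14),
$$\lim_{\lambda\downarrow0}\frac{\pm\xi_\pm(\Lambda_j\pm\lambda)}{b\,N(\lambda,V)}=\frac{I(\mu)}{I(1)}.$$
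The function $I$ is even, and it is strictly concave because $2/m<1$. Hence this limit exceeds $1$. So (1) does not hold on the whole class defined by (S) and (N), and on that class it must be replaced by (2).

## References

[A] S. Agmon, *Spectral properties of Schrödinger operators and scattering theory*, Ann. Scuola Norm. Sup. Pisa (4) **2** (1975), 151–218.

[Be] F. A. Berezin, *Covariant and contravariant symbols of operators*, Math. USSR Izv. **6** (1972), 1117–1151.

[BM] V. Bruneau, P. Miranda, *Threshold singularities of the spectral shift function for a half-plane magnetic Hamiltonian*, J. Funct. Anal. **274** (2018), 2499–2531; arXiv:1609.07121. Statements and numbering refer to the arXiv version.

[BMR] V. Bruneau, P. Miranda, G. Raikov, *Dirichlet and Neumann eigenvalues for half-plane magnetic Hamiltonians*, Rev. Math. Phys. **26** (2014); arXiv:1212.1727.

[DP] S. De Bièvre, J. V. Pulé, *Propagating edge states for a magnetic Hamiltonian*, Math. Phys. Electron. J. **5** (1999), Paper 3.

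[DR] M. Dauge, D. Robert, *Weyl's formula for a class of pseudodifferential operators with negative order on $L^2(\mathbb R^n)$*, Lecture Notes in Math. **1256**, Springer, 1987, 91–122.

[FR] C. Fernández, G. Raikov, *On the singularities of the magnetic spectral shift function at the Landau levels*, Ann. Henri Poincaré **5** (2004), 381–403.

[HPS] P. D. Hislop, N. Popoff, E. Soccorsi, *Characterization of bulk states in one-edge quantum Hall systems*, Ann. Henri Poincaré **17** (2016), 37–62; arXiv:1402.4574.

[L] E. H. Lieb, *The classical limit of quantum spin systems*, Comm. Math. Phys. **31** (1973), 327–340.

[MP] P. Miranda, N. Popoff, *Spectrum of the Iwatsuka Hamiltonian at thresholds*, J. Math. Anal. Appl. **460** (2018), 516–545; arXiv:1704.03759.

[P] A. Pushnitski, *A representation for the spectral shift function in the case of perturbations of fixed sign*, St. Petersburg Math. J. **9** (1998), 1181–1194.

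[R] G. Raikov, *Eigenvalue asymptotics for the Schrödinger operator with homogeneous magnetic potential and decreasing electric potential. I*, Comm. Partial Differential Equations **15** (1990), 407–434.
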